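\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist{nosep,leftmargin=2em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\exlin}{\operatorname{ex}^{\mathrm{lin}}}

\title{\bfseries Linear Tur\'an Numbers of Four-Edge Uniform Paths\\via Twin Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear $r$-uniform hypergraph on $n$ vertices that contains no linear path with four edges has at most $(r+1)n/r$ edges, and only disjoint unions of Steiner systems $S(2,r,r^2)$ attain this number. This statement was conjectured by Adak and Verma, and was proved both by them and by Ramani using the decomposition of cographs. This note gives a short, self-contained proof that needs no decomposition theorem, no induction and no linear algebra.

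A vertex of degree $d\ge r+2$ lies on at least $d-r$ edges that meet exactly the same edges. The remaining vertices of these twin edges have degree at most $r$, and they more than compensate for the large degree. Equality therefore forces $(r+1)$-regularity, and in that case a maximal matching reveals the Steiner systems.
\end{abstract}

\section{Introduction}

A hypergraph is \emph{linear} when no pair of vertices lies in two edges. The \emph{linear Tur\'an number} $\exlin_r(n,F)$, so named by Collier-Cartaino, Graber, and Jiang \cite{CGJ}, is the largest size of an $F$-free linear $r$-uniform hypergraph on $n$ vertices. Let $P_4^r$ be obtained from the graph path with four edges by enlarging each edge with $r-2$ vertices of its own. The inequality $\exlin_r(n,P_4^r)\le(r+1)n/r$ goes back to Erd\H{o}s and Gallai \cite{EG} for $r=2$, and to Gy\'arf\'as, Ruszink\'o, and S\'ark\"ozy \cite{GRS} for $r=3$. Zhang and Wang \cite{ZW} treated $r=4$; see \cite{AV} for a gap in that treatment. Adak and Verma conjectured the inequality for all $r$ in \cite{AVconf}. The following theorem is due to Ramani \cite{Ramani} and to Adak and Verma \cite{AV}.

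\begin{theorem}\label{thm:main}
Let $r\ge2$, and let $H$ be a $P_4^r$-free linear $r$-uniform hypergraph. Then
\begin{equation}\label{eq:main}
 |E(H)|\le\frac{r+1}{r}\,|V(H)|,
\end{equation}
with equality if and only if $H$ is a vertex-disjoint union of Steiner systems $S(2,r,r^2)$.
\end{theorem}

Here an $S(2,r,r^2)$ is an $r$-uniform hypergraph on $r^2$ vertices in which each pair of vertices lies in exactly one edge. All its degrees equal $(r^2-1)/(r-1)=r+1$. As observed in \cite{AVconf}, it contains no $P_4^r$. A vertex outside an edge $e_1$ is joined to the vertices of $e_1$ by $r$ different edges, so only one edge through it misses $e_1$. In a copy $e_1,e_2,e_3,e_4$ of $P_4^r$, however, both $e_3$ and $e_4$ pass through a common vertex and miss $e_1$.

The purpose of this note is a simpler proof of Theorem~\ref{thm:main}. It rests on two statements about degrees.

\begin{theorem}[Degree theorem]\label{thm:degree}
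Let $H$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If some vertex has degree at least $r+2$, then the average degree is less than $r+1$.
\item If every vertex has degree $r+1$, then every component of $H$ is an $S(2,r,r^2)$.
\end{enumerate}
\end{theorem}

Both earlier proofs begin by noting that the line graph of $H$ is a cograph, that is, it has no induced path on four vertices. Ramani \cite{Ramani,RamaniDefect} inducts along Seinsche's decomposition of cographs \cite{Seinsche}, using an exact rank formula at each join and Perron--Frobenius theory. That route also shows that the incidence matrix has rank at least $r|E(H)|/(r+1)$, a refinement that is not reproved here. The proof of Adak and Verma, as described in the introduction of \cite{AV}, likewise goes through the structural decomposition of cographs. The proof below examines only the edges through one vertex at a time. It appeals to the forbidden path three times and quotes no outside result.

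Several ideas have earlier sources. The translation of $P_4^r$ into an intersection pattern is taken from \cite{AV,Ramani}. Lemma~\ref{lem:twins} is a quantitative relative of the classical fact that cographs have twins \cite{CLS}. The covering step in the proof of Theorem~\ref{thm:degree}(b) is an instance of the fact that maximal cliques and maximal independent sets of a cograph always meet \cite{CLS,Grillet}. Recovering the Steiner system from the $r^2$ vertices of a single star follows the treatment of the broom in \cite{AVconf}, and vertex weights of a different form are used for the crown in \cite{AV}.

\section{Paths and twin edges}

From now on $H$ is as in Theorem~\ref{thm:main}, and $d(v)$ denotes the degree of $v$. Call a sequence of four edges a \emph{path} if consecutive terms meet and nonconsecutive terms are disjoint. This pattern forces the four edges to be distinct and puts no vertex in three of them, so by linearity they form a copy of $P_4^r$. Hence $H$ contains no path.

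Two edges through a vertex $v$ share no other vertex. Consequently,
\begin{equation}\label{eq:fan}
 \text{an edge that avoids $v$ meets at most $r$ of the edges through $v$.}
\end{equation}

\begin{lemma}[Twin edges]\label{lem:twins}
For every vertex $v$ there is a family $T_v$ of at least $d(v)-r$ edges through $v$ such that each edge avoiding $v$ meets either all members of $T_v$ or none.
\end{lemma}

\begin{proof}
If every edge contains $v$, take $T_v=E(H)$. Otherwise, among the edges avoiding $v$, choose an edge $f$ that meets as many edges through $v$ as possible. Let $T_v$ consist of the edges through $v$ that miss $f$. Then $|T_v|\ge d(v)-r$ by \eqref{eq:fan}.

Suppose that an edge $g$ avoiding $v$ meets $e\in T_v$ and misses $e'\in T_v$. If $g$ meets $f$, then $e',e,g,f$ is a path. So $g$ misses $f$. Since $e$ meets $g$ but not $f$, the choice of $f$ provides an edge $e''$ through $v$ that meets $f$ but not $g$. Now $g,e,e'',f$ is a path, a contradiction.
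\end{proof}

Call $v$ \emph{heavy} if $d(v)\ge r+2$. For each heavy $v$, fix a family $T_v$ as in Lemma~\ref{lem:twins}, and put
\[
 k_v=|T_v|,\qquad W_v=\bigcup_{e\in T_v}\bigl(e\setminus\{v\}\bigr).
\]
Thus $k_v\ge d(v)-r\ge2$ and $|W_v|=k_v(r-1)$. For a vertex $w$, let $\mu(w)$ be the number of heavy vertices $v$ with $w\in W_v$.

\begin{lemma}[Vertices on twin edges]\label{lem:light}
If $v$ is heavy and $w\in W_v$, then $\mu(w)\le d(w)\le r$. If in addition $k_v\ge r$, then $\mu(w)=1$.
\end{lemma}

\begin{proof}
Let $e$ be the member of $T_v$ containing $w$. Any other edge through $w$ avoids $v$, by linearity, and so meets all members of $T_v$. Fix $e'\in T_v\setminus\{e\}$. Then $e'$ avoids $w$ and meets every edge through $w$, including $e$. By \eqref{eq:fan}, $d(w)\le r$.

In particular, none of the sets $W_u$ contains a heavy vertex. Each $u$ counted by $\mu(w)$ is therefore the only heavy vertex of some edge through $w$, namely the member of $T_u$ containing $w$. This gives $\mu(w)\le d(w)$.

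Finally, let $k_v\ge r$. An edge $g\ne e$ through $w$ has $r$ vertices and meets each of the $k_v$ disjoint sets whose union defines $W_v$. Hence $g\subseteq W_v$, and $g$ has no heavy vertex. Only $e$ contributes to $\mu(w)$, so $\mu(w)=1$.
\end{proof}

\section{Proof of the degree theorem}

\begin{proof}[Proof of Theorem~\ref{thm:degree}\textup{(a)}]
Let $W$ be the union of the sets $W_v$. Each $w\in W$ divides one unit equally among the heavy vertices $v$ with $w\in W_v$, so that $v$ receives
\[
 s_v=\sum_{w\in W_v}\frac1{\mu(w)}.
\]
By Lemma~\ref{lem:light}, $s_v\ge k_v(r-1)/r=k_v-k_v/r$ when $k_v<r$, and $s_v=k_v(r-1)$ when $k_v\ge r$. In both cases
\[
 s_v>k_v-1\ge d(v)-r-1.
\]
The vertices of $W$ have degree at most $r$, and all other nonheavy vertices have degree at most $r+1$. Since there is at least one heavy vertex,
\[
 \sum_{x\in V(H)}\bigl(d(x)-r-1\bigr)
 \le\sum_{v\text{ heavy}}\bigl(d(v)-r-1\bigr)-|W|
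 <\sum_{v\text{ heavy}}s_v-|W|=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}\textup{(b)}]
For a vertex $v$, let $X_v$ be the union of the edges through $v$, so that $|X_v|=1+(r+1)(r-1)=r^2$.

Let $M$ be any inclusion-maximal family of pairwise disjoint edges. For an edge $e$, let $M(e)$ be the set of members of $M$ that meet $e$. Then $1\le|M(e)|\le r$. If $e$ and $e'$ both contain $v$, then one of $M(e)$ and $M(e')$ contains the other, for edges $g\in M(e)\setminus M(e')$ and $g'\in M(e')\setminus M(e)$ would give a path $g,e,e',g'$. Thus the sets $M(e)$ with $v\in e$ form a chain.

An edge in the smallest set of this chain meets all $r+1$ edges through $v$, so it contains $v$ by \eqref{eq:fan}. As $v$ was arbitrary, $M$ covers $V(H)$. It follows that the edges in the largest set of the chain cover $X_v$. There are at most $r$ of them and $|X_v|=r^2$, so $X_v$ is exactly their union. Hence every member of $M$ is contained in $X_v$ or disjoint from it.

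Every edge of $H$ belongs to some such $M$, so every edge meeting $X_v$ lies inside $X_v$. For $u\in X_v$ this gives $X_u\subseteq X_v$, and the two sets are equal because both have size $r^2$. Therefore $X_v$ spans a component in which any two vertices lie in a common edge. By linearity, this component is an $S(2,r,r^2)$.
\end{proof}

\section{Derivation of the extremal bound}

The average degree of $H$ is $r|E(H)|/|V(H)|$. If $H$ has a heavy vertex, then \eqref{eq:main} holds strictly by Theorem~\ref{thm:degree}(a). If it has none, then all degrees are at most $r+1$, so \eqref{eq:main} holds, with equality exactly when all degrees equal $r+1$. By Theorem~\ref{thm:degree}(b), such an $H$ is a vertex-disjoint union of systems $S(2,r,r^2)$. Conversely, every such union is $(r+1)$-regular and attains equality. This completes the proof of Theorem~\ref{thm:main}.

These unions are $P_4^r$-free, since $P_4^r$ is connected and no single $S(2,r,r^2)$ contains it. The statement for the extremal function follows.

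\begin{corollary}
Let $r\ge2$ and $n\ge1$. Then $\exlin_r(n,P_4^r)\le(r+1)n/r$, and the two sides agree if and only if $r^2$ divides $n$ and there is a Steiner system $S(2,r,r^2)$.
\end{corollary}

\end{document}
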